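\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathcal T}
\newcommand{\La}{\Lambda}
\newcommand{\gq}{\Gamma_{\Q}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\supp}{supp}

\title[Rigidity of valuative trees via Taylor expansions]{Rigidity of valuative trees via Taylor expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nart proved that the tree of valuations on $K[x]$ extending a given valuation on a field $K$ does not change when $K$ is replaced with its henselization. We give a short proof of this theorem, with no restriction on rank, characteristic or support. It uses only Taylor expansion, division with remainder and two textbook properties of the henselization. The version for equivalence classes of valuations follows in a few lines.
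\end{abstract}

\maketitle

\section*{Introduction}

Fix a valued field $(K,v)$ with value group $\Gamma$, a henselization $(K^h,v^h)$, and a divisible ordered abelian group $\La$ containing $\Gamma$. The valuations $K[x]\to\La\cup\{\infty\}$ that extend $v$ form a tree $\T(K)$ under pointwise comparison. In the same way, $(K^h,v^h)$ gives a tree $\T(K^h)$.

The usual description of these trees is by key polynomials and augmentations, and is due to MacLane \cite{Mac} and Vaqui\'e \cite{Vaq}. Building on it, Nart \cite{Rig} obtained the following result.

\begin{thmA}
Restriction from $K^h[x]$ to $K[x]$ defines an isomorphism of posets $\T(K^h)\to\T(K)$.
\end{thmA}

He deduced from it a statement about the tree $\T_v$ of equivalence classes of those valuations on $K[x]$ that induce on $K$ a valuation equivalent to $v$.

\begin{thmB}
Restriction from $K^h[x]$ to $K[x]$ defines an isomorphism of posets $\T_{v^h}\to\T_v$.
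\end{thmB}

Later papers that need Theorem A, such as \cite{NN,DB}, quote it from \cite{Rig}, and we know of no other proof in arbitrary rank. That proof lifts valuations to the algebraic closure by means of minimal pairs, graded algebras and abstract key polynomials. It treats inner nodes, finite leaves and infinite leaves separately. For the ordering, it appeals to the MacLane--Vaqui\'e structure theorem and examines ordinary and limit augmentations in turn.

The proof below needs none of this theory, and handles all valuations at once. The universal property of the henselization shows that each $\mu\in\T(K)$ has exactly one extension $\mu^h\in\T(K^h)$. The real point is that $\nu<\mu$ implies $\nu^h\le\mu^h$. We show by division with remainder that every $\nu<\mu$ is given, for some $\delta\in\La$, by the formula
$$
\nu(f)=\min_{b\ge0}\{\mu(\partial_bf)+b\delta\},
$$
where the $\partial_bf$ are the Taylor coefficients of $f$. The same formula, applied to $\mu^h$, gives an extension of $\nu$ lying below $\mu^h$. By uniqueness, this extension is $\nu^h$.

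The ingredients have precedents. The formula is Berkovich's contraction of the disc \cite[Rem.~6.1.3(ii)]{Ber}. For real-valued valuations on the closed unit disc, Kedlaya \cite[Thm.~2.11]{Ked} proved that it produces everything below $\mu$, by studying discs in a completed algebraic closure. Proposition \ref{below} is the analogue in arbitrary rank. Our $\delta$ is the invariant $\epsilon_\nu(\phi)$ of \cite{DMS}. Nart uses the same value as the radius of a ball when he lifts a single augmentation \cite[Lem.~3.6]{Rig}, and this is the step of his proof closest to ours. Lemma \ref{division} is a standard computation of MacLane--Vaqui\'e theory; compare \cite[Thm.~1.15]{Vaq}. Finally, embedding $K^h$ into the henselization of $K(x)$ is a classical device (see \cite{Kuhl}), and Proposition \ref{unique} has a counterpart for local domains \cite{dFT}. What we add is the direct proof of Proposition \ref{below} and the observation that it yields rigidity. None of the results just mentioned is used in the proofs.

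Section \ref{secTree} determines the valuations below a given one. Theorem A is proved in Section \ref{secLift}, and Theorem B in Section \ref{secEquiv}.

\section{Intervals in a valuative tree}\label{secTree}

A \emph{valuation} on a commutative ring $R$ is a map $\mu\colon R\to\La\cup\{\infty\}$ with $\mu(1)=0$, $\mu(0)=\infty$ and
$$
\mu(fg)=\mu(f)+\mu(g),\qquad \mu(f+g)\ge\min\{\mu(f),\mu(g)\}.
$$
The last inequality is an equality whenever $\mu(f)\ne\mu(g)$. The prime ideal $\supp(\mu)=\mu^{-1}(\infty)$ may be nonzero. The finite values of $\mu$ generate its \emph{value group} $\Gamma_\mu$.

For $\nu,\mu\in\T(K)$, we write $\nu\le\mu$ if $\nu(f)\le\mu(f)$ for every $f\in K[x]$, and $\nu<\mu$ if moreover $\nu\ne\mu$.

\subsection{Taylor expansions}

For $f\in K[x]$, define $\partial_bf\in K[x]$ by the identity $f(x+y)=\sum_{b\ge0}(\partial_bf)\,y^b$. In particular, $\partial_0f=f$.

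\begin{definition}
For $\mu\in\T(K)$, $\delta\in\La$ and $f\in K[x]$, put
$$
\mu_\delta(f)=\min_{b\ge0}\{\mu(\partial_bf)+b\delta\}.
$$
\end{definition}

\begin{lemma}\label{taylor}
We have $\mu_\delta\in\T(K)$ and $\mu_\delta\le\mu$.
\end{lemma}

\begin{proof}
The map $\sum_b g_by^b\mapsto\min_b\{\mu(g_b)+b\delta\}$ is a valuation on $K[x][y]$, by Gauss's argument: if two polynomials have finite minima, first attained at the indices $b$ and $c$, then the coefficient of $y^{b+c}$ in their product has a single summand of least value. Composing this valuation with the $K$-algebra homomorphism $f\mapsto f(x+y)$ gives $\mu_\delta$. The term $b=0$ shows that $\mu_\delta\le\mu$.
\end{proof}

\subsection{The valuations below a node}

\begin{lemma}\label{division}
Let $\nu\le\mu$ in $\T(K)$, and let $f,r\in K[x]$ satisfy $\nu(f)<\mu(f)$ and $\nu(r)=\mu(r)$. Then, for every $q\in K[x]$,
$$
\nu(qf+r)=\min\{\nu(qf),\nu(r)\}.
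$$
\end{lemma}

\begin{proof}
This is clear unless $\nu(qf)=\nu(r)<\infty$. In that case $\mu(qf)>\nu(qf)=\mu(r)$, so that $\nu(qf+r)\le\mu(qf+r)=\mu(r)=\nu(r)$.
\end{proof}

\begin{proposition}\label{below}
If $\nu<\mu$ in $\T(K)$, then $\nu=\mu_\delta$ for some $\delta\in\La$.
\end{proposition}

\begin{proof}
Choose $\phi\in K[x]$ of least degree with $\nu(\phi)<\mu(\phi)$. Then $\nu(\phi)$ is finite and $\deg\phi\ge1$. Since $\La$ is divisible, we may define
$$
\delta=\max\left\{\frac{\nu(\phi)-\mu(\partial_b\phi)}{b}\ \Big|\ b\ge1,\ \mu(\partial_b\phi)<\infty\right\}\in\La.
$$
The set is finite, and it is nonempty because $b=\deg\phi$ is allowed. We have $\mu(\partial_b\phi)+b\delta\ge\nu(\phi)$ for all $b\ge0$, with equality for some $b\ge1$. Hence $\rho=\mu_\delta$ satisfies
$$
\rho\le\mu,\qquad \rho(\phi)=\nu(\phi)<\mu(\phi).
$$

Suppose that $\rho\ne\nu$, and choose $g$ of least degree with $\rho(g)\ne\nu(g)$. Again $\deg g\ge1$. We divide one of $g,\phi$ by the other, so that the remainder $r$ has smaller degree than both. The two minimality conditions then give
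$$
\rho(r)=\nu(r)=\mu(r).
$$

If $\deg g\ge\deg\phi$, write $g=q\phi+r$. As $\deg q<\deg g$, we have $\rho(q)=\nu(q)$. Lemma \ref{division}, applied to $\rho\le\mu$ and to $\nu\le\mu$, gives the contradiction
$$
\rho(g)=\min\{\rho(q\phi),\rho(r)\}=\min\{\nu(q\phi),\nu(r)\}=\nu(g).
$$

If $\deg g<\deg\phi$, write $\phi=qg+r$. Both $q$ and $g$ have smaller degree than $\phi$, so that
\begin{equation}\label{qg}
\rho(q)\le\mu(q)=\nu(q),\qquad \rho(g)<\mu(g)=\nu(g).
\end{equation}
Lemma \ref{division}, applied to $\rho\le\mu$ and $\phi=qg+r$, gives $\rho(\phi)\le\rho(qg)$. Applied to $\nu\le\mu$ and $qg=\phi-r$, it gives $\nu(qg)\le\nu(\phi)$. In particular, all values in \eqref{qg} are finite, and we obtain
$$
\rho(\phi)\le\rho(qg)<\nu(qg)\le\nu(\phi).
$$
This contradicts $\rho(\phi)=\nu(\phi)$.
\end{proof}

Since $\delta\le\delta'$ implies $\mu_\delta\le\mu_{\delta'}$, we recover the fact that $\T(K)$ is a tree.

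\begin{corollary}\label{tree}
Two elements of $\T(K)$ with a common upper bound are comparable.
\end{corollary}

\section{Lifting valuations to the henselization}\label{secLift}

We write $\res\colon\T(K^h)\to\T(K)$ for the restriction map.

\subsection{Existence and uniqueness}

The henselization $(E^h,w^h)$ of any valued field $(E,w)$ has the following properties \cite[Thms.~5.2.2, 5.2.5]{EP}.

\begin{enumerate}
\item[(H1)] It is a henselian extension of $(E,w)$ with the same value group.
\item[(H2)] For every henselian extension $(\Omega,u)$ of $(E,w)$, there is exactly one $E$-embedding $j\colon E^h\to\Omega$ with $u\circ j=w^h$.
\end{enumerate}

In \cite{EP}, the embedding in (H2) is required to respect the valuation rings. This is the same condition, because by (H1) every element of $E^h$ is an element of $E$ times an element of value zero.

\begin{proposition}\label{unique}
For each $\mu\in\T(K)$ there is exactly one $\mu^h\in\T(K^h)$ with $\res(\mu^h)=\mu$. Its value group is $\Gamma_\mu$.
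\end{proposition}

\begin{proof}
Let $E$ be the field of fractions of $K[x]/\supp(\mu)$, let $w$ be the valuation induced by $\mu$ on $E$, and let $z\in E$ be the class of $x$. By (H2) for $(K,v)$, there is a $K$-embedding $j\colon K^h\to E^h$ with $w^h\circ j=v^h$. The formula
$$
\mu^h\Big(\sum_n a_nx^n\Big)=w^h\Big(\sum_n j(a_n)z^n\Big),\qquad a_n\in K^h,
$$
defines a valuation on $K^h[x]$ that extends both $\mu$ and $v^h$. By (H1), its value group is $\Gamma_\mu$.

Now let $\eta\in\T(K^h)$ be any extension of $\mu$. Equip the field of fractions of $K^h[x]/\supp(\eta)$ with the valuation induced by $\eta$, and let $(\Omega,u)$ be its henselization. Then $(K^h,v^h)$ and $(E,w)$ are valued subfields of $(\Omega,u)$, and $\eta(F)=u(F(z))$ for all $F\in K^h[x]$.

By (H2) for $(E,w)$, there is an $E$-embedding $k\colon E^h\to\Omega$ with $u\circ k=w^h$. The $K$-embedding $k\circ j\colon K^h\to\Omega$ preserves values. By the uniqueness in (H2) for $(K,v)$, it is the inclusion. Therefore, for $F=\sum_n a_nx^n$,
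$$
\mu^h(F)=u\Big(\sum_n k(j(a_n))\,z^n\Big)=u(F(z))=\eta(F).
$$
Thus $\eta=\mu^h$.
\end{proof}

\subsection{Rigidity of the ordering}

\begin{proof}[Proof of Theorem A]
The map $\res$ preserves the ordering, and it is bijective by Proposition \ref{unique}. It remains to show that $\nu<\mu$ in $\T(K)$ implies $\nu^h\le\mu^h$.

By Proposition \ref{below}, $\nu=\mu_\delta$ for some $\delta\in\La$. By Lemma \ref{taylor} over the field $K^h$, we have $(\mu^h)_\delta\in\T(K^h)$ and $(\mu^h)_\delta\le\mu^h$. A polynomial in $K[x]$ has the same Taylor coefficients over $K$ and over $K^h$, so $(\mu^h)_\delta$ restricts to $\mu_\delta=\nu$. By Proposition \ref{unique}, $\nu^h=(\mu^h)_\delta\le\mu^h$.
\end{proof}

\begin{remark}
The proof of Proposition \ref{unique} works in any number of variables, but Theorem A already fails in two. So the statement about the ordering is not a formal consequence of (H1) and (H2).

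Indeed, take $K=\Q$ with the $5$-adic valuation, so that $K^h$ contains a square root $i$ of $-1$. Order $\La=\Q\times\Q$ lexicographically, with $\Gamma=0\times\Z$, and put $\epsilon=(1,0)$. For $F\in K^h[x,y]$ with homogeneous components $F_d$, consider the valuations
$$
\eta(F)=\min_d\,v^h(F_d(1,i)),\qquad \xi(F)=\min_d\{v^h(F_d(1,-i))+d\epsilon\}.
$$
If $F\in\Q[x,y]$, then $F_d(1,i)$ and $F_d(1,-i)$ vanish for the same $d$, and they coincide for $d=0$. Hence $\eta\le\xi$ on $\Q[x,y]$. However, $\eta(y-ix)=\infty$, while $\xi(y-ix)=\epsilon$.
\end{remark}

\section{Equivalence classes of valuations}\label{secEquiv}

We write $\mu\sim\nu$, and call the two valuations \emph{equivalent}, if $\nu=\iota\circ\mu$ for some isomorphism of ordered groups $\iota\colon\Gamma_\mu\to\Gamma_\nu$.

The orderings in Theorem B are defined as follows \cite[Sec.~4.1]{Rig}. One takes $\La$ so large that all classes in $\T_v$ and $\T_{v^h}$ have representatives in $\T(K)$ and $\T(K^h)$, respectively. An explicit such group, depending only on $\Gamma$, is constructed in \cite{KN}. Then
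$$
\T_v=\T(K)/\!\sim,\qquad \T_{v^h}=\T(K^h)/\!\sim,
$$
and $[\nu]\le[\mu]$ means that $\nu'\le\mu'$ for some $\nu'\sim\nu$ and $\mu'\sim\mu$.

\begin{proof}[Proof of Theorem B]
By Theorem A, it is enough to check that, for $\mu,\nu\in\T(K)$,
$$
\mu\sim\nu\ \Longleftrightarrow\ \mu^h\sim\nu^h.
$$
Recall that $\Gamma_{\mu^h}=\Gamma_\mu$ and $\Gamma_{\nu^h}=\Gamma_\nu$. If $\nu^h=\iota\circ\mu^h$, then $\nu=\iota\circ\mu$ by restriction. Conversely, if $\nu=\iota\circ\mu$, then $\iota$ is the identity on $\Gamma$, which is the value group of $v^h$. So $\iota\circ\mu^h$ belongs to $\T(K^h)$ and extends $\nu$. By Proposition \ref{unique}, it equals $\nu^h$.
\end{proof}

\subsection{The ordering on the quotient}

The wording of Theorem B presupposes that $\le$ makes $\T_v$ a poset, and in fact a tree. This was not needed above. It follows from Corollary \ref{tree} and the next lemma, which is \cite[Lem.~4.5]{Rig}. We prove it here so that nothing depends on that paper.

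\begin{lemma}
Let $\nu<\mu$ be inequivalent elements of $\T(K)$. Then $\nu'<\mu'$ for all $\nu',\mu'\in\T(K)$ with $\nu'\sim\nu$ and $\mu'\sim\mu$.
\end{lemma}

\begin{proof}
We begin by describing the class in $\T(K)$ of any $\lambda\in\T(K)$. Let $\gq\subset\La$ be the divisible hull of $\Gamma$. An isomorphism $\iota$ giving an equivalence fixes $\Gamma$ pointwise, hence also $\Gamma_\lambda\cap\gq$. Thus $[\lambda]=\{\lambda\}$ if $\Gamma_\lambda\subset\gq$.

Otherwise, choose $\phi$ of least degree with $\lambda(\phi)\notin\gq\cup\{\infty\}$. Let $C$ be the set of all $\gamma\in\La\setminus\gq$ that lie on the same side as $\lambda(\phi)$ of every element of $\gq$. It is a convex subset of $\La$. We claim that, for $\rho\in\T(K)$,
\begin{equation}\label{class}
\rho\sim\lambda\ \Longleftrightarrow\ \rho=\lambda\text{ in degrees less than }\deg\phi,\text{ and }\rho(\phi)\in C.
\end{equation}
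If $\rho=\iota\circ\lambda$, the first condition holds because $\iota$ fixes $\Gamma_\lambda\cap\gq$. The second holds because $\iota$ preserves the sign of $n\lambda(\phi)-\alpha$ for all $n\ge1$ and $\alpha\in\Gamma$.

Conversely, assume both conditions. In an expansion $\sum_sa_s\phi^s$ with $\deg a_s<\deg\phi$, the finite values among the $\rho(a_s\phi^s)$ are distinct modulo $\gq$. Hence
\begin{equation}\label{expansion}
\rho\Big(\sum_sa_s\phi^s\Big)=\min_s\{\lambda(a_s)+s\rho(\phi)\}.
\end{equation}
This applies to $\lambda$ itself as well. By the definition of $C$, the map $\alpha+s\lambda(\phi)\mapsto\alpha+s\rho(\phi)$, for $\alpha\in\gq$ and $s\in\Z$, is an embedding of ordered groups. By \eqref{expansion} it carries $\lambda$ to $\rho$, which proves \eqref{class}. It follows from \eqref{class} and \eqref{expansion} that every class is a convex, totally ordered subset of $\T(K)$.

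We turn to the lemma. The larger of $\mu,\mu'$ is an upper bound for $\nu$ and $\mu'$, so these two are comparable by Corollary \ref{tree}. Convexity of $[\mu]$ excludes $\mu'\le\nu<\mu$. Thus $\nu<\mu'$, and we are done if $\nu'=\nu$.

If $\nu'\ne\nu$, take $\phi$ and $C$ as above for $\lambda=\nu$. Let $g$ have least degree with $\nu(g)<\mu'(g)$. If we had $\deg g<\deg\phi$, then division with remainder, $\phi=qg+r$, and Lemma \ref{division} would give
$$
\nu(\phi)=\min\{\nu(q)+\nu(g),\nu(r)\}\in\gq\cup\{\infty\},
$$
which is false. So $\mu'=\nu$ in degrees less than $\deg\phi$. As $\mu'\not\sim\nu$, \eqref{class} gives $\mu'(\phi)\notin C$. Since $\mu'(\phi)\ge\nu(\phi)\in C$, the value $\mu'(\phi)$ exceeds every element of $C$, and in particular $\nu'(\phi)$. By \eqref{expansion},
$$
\mu'\Big(\sum_sa_s\phi^s\Big)\ge\min_s\{\nu(a_s)+s\nu'(\phi)\}=\nu'\Big(\sum_sa_s\phi^s\Big).
$$
Hence $\nu'\le\mu'$, and the inequality is strict because $\nu'\not\sim\mu'$.
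\end{proof}

\end{document}
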